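\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Hilbert Space Proof of the Central Limit Theorem for Systems with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
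We give a short proof of the central limit theorem and weak invariance principle of Gottwald and Melbourne for equivariant observables of compact group extensions of nonuniformly expanding maps. The spectral analysis of the twisted transfer operator is replaced by one $L^2$ estimate and weak compactness. The proof also shows that the return time need only be integrable.

For intermittency maps, suppression of anomalous diffusion then follows by subtracting an explicit bounded coboundary.
\end{abstract}

\section{Introduction}
\label{sec-intro}

H\"older observables of a nonuniformly expanding map satisfy the central limit theorem (CLT) and the weak invariance principle (WIP) when the return time to a uniformly expanding region is square integrable~\cite{Young99,Tyran05,KKM18}. For heavier tails, stable laws appear~\cite{Gouezel04,MZ15}. Equivariant observables of compact group extensions~\cite{NMA01,FMT03,MN04,MN04b} can behave differently, because the group action produces cancellation within each long excursion.

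This effect was predicted by Gottwald \& Melbourne~\cite{GM13} and proved by them in~\cite{GM16}; see Matharu~\cite{Matharu19} for further work on such extensions. The main theorem of~\cite{GM16} derives the CLT and WIP from square integrability of the sums over one excursion, provided that the return time lies in $L^p$ for some $p>1$. Following~\cite{FMT03,MN04b}, its proof rests on quasicompactness of a twisted transfer operator.

In this paper, we prove that theorem without spectral theory and without the assumption $p>1$. All that is needed from the transfer operator is a solution of one linear equation, and we find this solution directly in $L^2$.

We begin with the motivating example. The general result, Theorem~\ref{thm-main}, is in Subsection~\ref{sec-intro-NUE}.

\subsection{Intermittency maps}

The following notation is used throughout. Let $f:X\to X$ preserve a probability measure $\mu$, and let $G$ be a compact Lie group with Haar probability measure $\nu$, acting orthogonally on $\R^d$. Given $h:X\to G$ and $v:X\to\R^d$, set
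\[
f_h(x,g)=(fx,gh(x)),\qquad \phi(x,g)=g\cdot v(x),\qquad \phi_n=\sum_{j=0}^{n-1}\phi\circ f_h^j .
\]
As in~\cite{GM16}, our standing assumptions are that $m=\mu\times\nu$ is ergodic for $f_h$ and that $\int\phi\,dm=0$.

Let $S_n\in C([0,\infty),\R^d)$ be the piecewise linear path with $S_n(k/n)=n^{-1/2}\phi_k$. The {\em CLT} holds with covariance $\Sigma$ if $S_n(1)\to_d N(0,\Sigma)$ on $(X\times G,m)$. The {\em WIP} holds if $S_n$ converges weakly to Brownian motion with covariance $\Sigma$.

Now take $X=[0,1]$ and $\gamma\in[0,1)$, and consider the map~\cite{LSV99}
\begin{equation}\label{eq-LSV}
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\le\frac12,\\ 2x-1, & x>\frac12,\end{cases}
\end{equation}
with its absolutely continuous invariant probability measure $\mu$. If $G$ is trivial and $\gamma\ge\frac12$, then the CLT fails for H\"older $v$ with $v(0)\ne0$~\cite{Gouezel04}. A rotation at the neutral fixed point can restore it. Write $\Fix g$ for the space of vectors fixed by $g$.

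\begin{thm}[\cite{GM16}]\label{thm-PM}
Let $f$ be given by~\eqref{eq-LSV} and let $v$, $h$ be $\eta$-H\"older. If $\gamma\ge\frac12$, assume that $\eta>\gamma-\frac12$ and $v(0)\in(\Fix h(0))^\perp$. Then the CLT and WIP hold.
\end{thm}

\subsection{Extensions of nonuniformly expanding maps}
\label{sec-intro-NUE}

Let $(X,d_X)$ be a bounded, separable, locally compact metric space, and let $f:X\to X$ be nonsingular and ergodic for a Borel probability measure $\mu_0$. We call $f$ {\em nonuniformly expanding} if it has an inducing scheme of the following kind. There is a set $Y\subset X$ with an at most countable partition $\alpha$ into sets of positive measure, and an integrable function $r:Y\to\Z^+$ that is constant on each $a\in\alpha$. For some $\lambda>1$, $\eta\in(0,1]$, $C\ge1$, the map $F=f^r$ satisfies, for all $a\in\alpha$ and $y,y'\in a$:
\begin{itemize}
\item[(1)] $F$ maps $a$ bijectively onto $Y$, with measurable inverse.
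\item[(2)] $d_X(Fy,Fy')\ge\lambda d_X(y,y')$.
\item[(3)] $d_X(f^\ell y,f^\ell y')\le Cd_X(Fy,Fy')$ for $0\le\ell<r(a)$.
\item[(4)] The logarithm of the $\mu_0$-Jacobian of $(F|_a)^{-1}$ is $\eta$-H\"older on $Y$ with constant $C$.
\end{itemize}
The return time $r$ need not be the first return. The map $F$ preserves an ergodic probability measure $\mu_Y$ whose density with respect to $\mu_0|_Y$ is bounded above and below. The absolutely continuous invariant probability measure for $f$ is
\begin{equation}\label{eq-mu}
\mu=\bar r^{-1}\sum_{\ell\ge0}f^\ell_*\bigl(\mu_Y|_{\{r>\ell\}}\bigr),\qquad \bar r=\int_Y r\,d\mu_Y ;
\end{equation}
see~\cite{Young99}. In particular, $\mu_Y$ is absolutely continuous with respect to $\mu$.

Put $h_\ell=h\,(h\circ f)\cdots(h\circ f^{\ell-1})$ and $v_\ell=\sum_{j=0}^{\ell-1}h_j\,v\circ f^j$, so that $\phi_\ell(x,g)=g\cdot v_\ell(x)$. For $y\in Y$, define
\[
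H(y)=h_{r(y)}(y),\qquad V(y)=v_{r(y)}(y),\qquad V^*(y)=\max_{1\le\ell\le r(y)}|v_\ell(y)|.
\]

\begin{thm}\label{thm-main}
Let $f$ be nonuniformly expanding and let $v$, $h$ be H\"older. If $V\in L^2(\mu_Y)$, then the CLT holds, with a covariance matrix $\Sigma$ that commutes with $G$. If $V^*\in L^2(\mu_Y)$, and in particular if $r\in L^2(\mu_Y)$, then the WIP holds. Moreover:
\begin{itemize}
\item[(a)] These limit laws remain valid when $m$ is replaced by any probability measure absolutely continuous with respect to $m$.
\item[(b)] They remain valid for $\mu'\times\delta_{g_0}$, for any $g_0\in G$ and any probability measure $\mu'$ absolutely continuous with respect to $\mu$.
\item[(c)] Suppose that $\mu$ has no atoms, and fix $h$, $\beta\in(0,1]$ and $\xi\in\R^d\setminus\{0\}$. Those $v\in C^\beta(X,\R^d)$ that satisfy the hypotheses and have $\Sigma\xi=0$ lie in a closed subspace of infinite codimension.
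\end{itemize}
\end{thm}

This is~\cite[Theorem~1.10]{GM16}, without the hypotheses that $r\in L^p$ for some $p>1$ and that $G$ is connected.

\begin{rmk}
Part~(c) makes precise the statement that $\Sigma$ is typically nondegenerate, for which~\cite{GM16} refers to~\cite{NMA01}. If the action is irreducible, then $\Sigma$ is scalar, so $\Sigma\xi=0$ is the same as $\det\Sigma=0$. In general the direction $\xi$ has to be fixed: for $G$ trivial and $d=2$, every $v$ is the sum of two observables with singular covariance. The assumption on atoms only excludes the case where $\mu$ is carried by a periodic orbit.
\end{rmk}

\subsection{Relation to earlier proofs}

As in~\cite{GM16}, we use Gordin's method~\cite{Gordin69}. The task is to solve $\chi=P(V+\chi)$, where $P$ is the transfer operator of $F$ twisted by $H$. In~\cite{GM16}, $PV$ is placed in a H\"older space by an interpolation that uses $p>1$. A Lasota-Yorke inequality for the iterates of $P$ and Hennion's theorem~\cite{Hennion93} give quasicompactness, and the eigenvalues on the unit circle are then treated separately. Finally, the limit laws for the induced system are transferred to $f_h$ by a random time change.

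Korepanov, Kosloff \& Melbourne~\cite{KKM18} showed, for trivial $G$, that the time change can be avoided by lifting the martingale to the Young tower. We use their construction in Section~\ref{sec-NUE}. It does not dispense with solving for $\chi$, and this is where our argument is new. Lemma~\ref{lem-key} compares the errors made in approximating $W$ and $P(V+W)$ by functions constant on cylinders. The comparison telescopes, and weak compactness in $L^2$ does the rest. No H\"older space for $P$ and no information about its spectrum is used.

The tools are classical. Approximation in $L^2$ by cylinder functions goes back to Ibragimov~\cite{Ibragimov62}, and Abel sums are used in martingale approximation in~\cite{KV86,MW00,Tyran05}. Lemma~\ref{lem-key} plays the role of a Lasota-Yorke inequality, and the concluding argument by contradiction is modelled on the usual proof of the Fredholm alternative. Apart from standard ergodic theory, we quote only the distortion bounds~\eqref{eq-dist} and the WIP for martingales (Theorem~\ref{thm-mart}).

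\vspace{1ex}
The paper is organised as follows. Section~\ref{sec-GM} solves the equation for $\chi$, and Section~\ref{sec-NUE} deduces the limit laws in Theorem~\ref{thm-main}, including (a) and (b). Theorem~\ref{thm-PM} is proved in Section~\ref{sec-PM}. Part~(c) is not needed for the limit laws and is proved in Appendix~\ref{sec-nondeg}.

\paragraph{Notation}
We write $a\ll b$ if $a\le Cb$ for a constant $C$ depending only on the dynamical system and on $v$ and $h$. For elements of $G$, distances are measured in the operator norm on $\R^d$.

\section{Martingale decomposition for group extensions of Gibbs-Markov maps}
\label{sec-GM}

Assume that $v$, $h$ are H\"older and that $V\in L^2=L^2(Y,\mu_Y;\R^d)$. The norm and inner product on $L^2$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Decreasing $\eta$ if necessary, we take $v$ and $h$ to be $\eta$-H\"older, and we set $\theta=\lambda^{-\eta}$.

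Let $\alpha_n=\bigvee_{j=0}^{n-1}F^{-j}\alpha$ be the partition into $n$-cylinders. For $c\in\alpha_n$ and $y\in Y$, let $y_c$ be the point of $c$ with $F^ny_c=y$. Let $q_c$ be the Jacobian of this inverse branch, so $\int_cW\,d\mu_Y=\int_Yq_c(y)W(y_c)\,d\mu_Y(y)$. By the standard distortion bounds (see~\cite[Chapter~4]{Aaronson} and~\cite[Section~2.1]{KKM18}), there is $D\ge1$ such that
\begin{equation}\label{eq-dist}
D^{-1}\mu_Y(c)\le q_c\le D\mu_Y(c),\qquad |q_a(y)-q_a(y')|\le Dq_a(y)\,d_X(y,y')^\eta
\end{equation}
for all $n\ge1$, $c\in\alpha_n$, $a\in\alpha$ and $y,y'\in Y$.

Define an isometry $U$ of $L^2$ by $UW=H\cdot(W\circ F)$. Its adjoint $P$ satisfies $PU=I$ and $\|P\|\le1$. Changing variables gives
\begin{equation}\label{eq-P}
(P^nW)(y)=\sum_{c\in\alpha_n}q_c(y)H_n(y_c)^{-1}W(y_c),\qquad H_n=H\,(H\circ F)\cdots(H\circ F^{n-1}).
\end{equation}

\begin{thm}\label{thm-decomp}
There exists $\chi\in L^2$ with $\chi=P(V+\chi)$. Consequently,
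\[
V=\hat V+U\chi-\chi\quad\text{with}\quad \hat V\in L^2,\quad P\hat V=0 .
\]
\end{thm}

The rest of the section is devoted to the proof. Let $E_n$ denote conditional expectation with respect to $\alpha_n$, and put
\[
\delta_n(W)=\|W-E_nW\| .
\]
This is a seminorm, bounded by $\|W\|$. By~(2), $n$-cylinders have diameter at most $\lambda^{-n}\diam X$. Hence the cylinders generate the Borel sets of $Y$, and $\delta_n(W)\to0$ for every $W\in L^2$.

\begin{prop}\label{prop-basic}
\begin{itemize}
\item[(a)] For $a\in\alpha$ and $y,y'\in Y$,
\[
|H(y_a)-H(y'_a)|\ll r(a)\,d_X(y,y')^\eta,\qquad |V(y_a)-V(y'_a)|\ll r(a)^2d_X(y,y')^\eta .
\]
\item[(b)] Let $B$ be a union of $n$-cylinders and $W\in L^2$. Then the function $y\mapsto\sum_{c\in\alpha_n,\,c\subset B}q_c(y)|W(y_c)|$ has $L^2$ norm at most $(D\mu_Y(B))^{1/2}\|W\|$. In particular,
\[
\|P^n(1_BW)\|\le(D\mu_Y(B))^{1/2}\|W\| .
\]
\item[(c)] If $u\in L^2$ and $Uu=u$, then $\langle V,u\rangle=0$.
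\end{itemize}
\end{prop}

\begin{proof}
(a) By~(3), for $j<r(a)$ the values of $h\circ f^j$ at $y_a$ and $y'_a$ differ by $O(d_X(y,y')^\eta)$, and likewise for $v\circ f^j$. Since $G$ acts by isometries, $|h_j(y_a)-h_j(y'_a)|\ll j\,d_X(y,y')^\eta$ for $j\le r(a)$. Take $j=r(a)$ for $H$, and sum over $j<r(a)$ for $V$.

(b) By Cauchy-Schwarz and~\eqref{eq-dist}, the square of the function is at most $D\mu_Y(B)\sum_{c\in\alpha_n}q_c(y)|W(y_c)|^2$. Now integrate.

(c) We have $\sum_{j=0}^{n-1}U^jV=v_{r_n}$, where $r_n=\sum_{j=0}^{n-1}r\circ F^j$. The ergodic theorem for $f_h$ gives $|v_k|=|\phi_k|=o(k)$ a.e., and the ergodic theorem for $F$ gives $r_n=O(n)$ a.e. So $n^{-1}\sum_{j=0}^{n-1}U^jV\to0$ a.e. By von Neumann's theorem, these averages converge in $L^2$ to the orthogonal projection of $V$ onto $\ker(I-U)$. This projection therefore vanishes.
\end{proof}

The next lemma is the main estimate.

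\begin{lemma}\label{lem-key}
There is a constant $C$ such that, for all $W\in L^2$ and $n\ge1$,
\[
\delta_n(P(V+W))\le\delta_{n+1}(W)+Cn^{-3/2}(1+\|W\|).
\]
\end{lemma}

\begin{proof}
Let $A=\{r\le n^3\}$ and $B=Y\setminus A$. Write $Z=V+W$ as $Z_1+Z_2+Z_3$, where
\[
Z_1=1_BZ,\qquad Z_2=1_A(Z-E_{n+1}Z),\qquad Z_3=1_AE_{n+1}Z .
\]
Since $\mu_Y(B)\le\bar rn^{-3}$, Proposition~\ref{prop-basic}(b) gives $\|PZ_1\|\ll n^{-3/2}\|Z\|$.

By Proposition~\ref{prop-basic}(a), $V$ varies by $O(n^6\theta^n)$ on each $(n+1)$-cylinder in $A$. Hence $\|PZ_2\|\le\|Z_2\|\le\delta_{n+1}(W)+O(n^6\theta^n)$.

If $y,y'$ lie in the same $n$-cylinder, then $Z_3(y_a)=Z_3(y'_a)$ for all $a\in\alpha$. So by~\eqref{eq-dist} and Proposition~\ref{prop-basic}(a),
\begin{align*}
|PZ_3(y)-PZ_3(y')|
&\le\sum_{a\subset A}\bigl|q_a(y)H(y_a)^{-1}-q_a(y')H(y'_a)^{-1}\bigr|\,|Z_3(y_a)|\\
&\ll n^3\theta^n\sum_{a\in\alpha}q_a(y)|Z_3(y_a)| .
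\end{align*}
Averaging over $y'$ and applying Proposition~\ref{prop-basic}(b), we get $\delta_n(PZ_3)\ll n^3\theta^n\|Z\|$.

Finally, $\delta_n(PZ)\le\|PZ_1\|+\|PZ_2\|+\delta_n(PZ_3)$ and $\|Z\|\ll1+\|W\|$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-decomp}}
For $0<s<1$, the function $\chi_s=\sum_{k\ge1}s^kP^kV\in L^2$ satisfies
\begin{equation}\label{eq-abel}
\chi_s=sP(V+\chi_s).
\end{equation}
If $\|\chi_s\|$ is bounded along some sequence $s\to1$, then any weak limit point $\chi$ solves $\chi=P(V+\chi)$, and $\hat V=V+\chi-U\chi$ lies in $\ker P$. So suppose that $\|\chi_s\|\to\infty$ as $s\to1$.

By~\eqref{eq-abel} and Lemma~\ref{lem-key}, $\delta_k(\chi_s)-\delta_{k+1}(\chi_s)\le Ck^{-3/2}(1+\|\chi_s\|)$. Sum over $k\ge n$, using that $\delta_k(\chi_s)\to0$. We can thus fix $n$, independent of $s$, such that
\[
\delta_n(\chi_s)\le\tfrac14(1+\|\chi_s\|).
\]
Next, fix a finite union $A$ of $n$-cylinders whose complement $B$ satisfies $D\mu_Y(B)\le\frac1{16}$. We have
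\[
\chi_s=\sum_{k=1}^ns^kP^kV+s^nP^n\bigl\{(\chi_s-E_n\chi_s)+1_BE_n\chi_s+1_AE_n\chi_s\bigr\},
\]
so by Proposition~\ref{prop-basic}(b),
\begin{equation}\label{eq-apriori}
\|\chi_s\|\le n\|V\|+\tfrac14(1+\|\chi_s\|)+\tfrac14\|\chi_s\|+\|1_AE_n\chi_s\| .
\end{equation}

Let $u$ be a weak limit point of $\chi_s/\|\chi_s\|$ as $s\to1$. The operator $1_AE_n$ has finite rank, so~\eqref{eq-apriori} gives $\|1_AE_nu\|\ge\frac12$. In particular, $u\neq0$.

On the other hand, $Pu=u$ by~\eqref{eq-abel}. Hence $\|Uu-u\|^2=2\|u\|^2-2\langle u,Pu\rangle=0$. By Proposition~\ref{prop-basic}(c), $\langle P^kV,u\rangle=\langle V,u\rangle=0$ for all $k$. Thus $u$ is orthogonal to every $\chi_s$, and so to itself. This is a contradiction.
\end{pfof}

\section{Limit laws for group extensions of nonuniformly expanding maps}
\label{sec-NUE}

We use the following standard form of the martingale invariance principle; see~\cite[Theorem~2]{Tyran05} for $d=1$ and~\cite[Appendix~A]{KKM18} for general $d$.

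\begin{thm}\label{thm-mart}
Let $T$ be an ergodic measure-preserving map of a probability space $(\Omega,\PP)$. Suppose that $M\in L^2(\Omega,\R^d)$ and that
\begin{equation}\label{eq-mart}
\int_\Omega M\,(u\circ T)\,d\PP=0\quad\text{for all bounded measurable } u:\Omega\to\R .
\end{equation}
Then the sums $\sum_{j=0}^{n-1}M\circ T^j$ satisfy the WIP with covariance $\int_\Omega MM^\top d\PP$.
\end{thm}

\begin{pfof}{Theorem~\ref{thm-main} (CLT and WIP)}
Consider the tower $\Omega=\{(y,\ell,g)\in Y\times\Z\times G:0\le\ell<r(y)\}$, with the map
\[
T(y,\ell,g)=\begin{cases}(y,\ell+1,g), & \ell<r(y)-1,\\ (Fy,0,gH(y)), & \ell=r(y)-1,\end{cases}
\]
and the invariant probability measure $\PP=(\mu_Y\times\text{counting}\times\nu)/\bar r$. The projection $\pi(y,\ell,g)=f_h^\ell(y,g)$ satisfies $\pi\circ T=f_h\circ\pi$, and $\pi_*\PP=m$ by~\eqref{eq-mu}.

Take $\chi$ and $\hat V$ from Theorem~\ref{thm-decomp}. Following~\cite{KKM18}, define
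\[
\psi(y,\ell,g)=g\cdot(\chi(y)+v_\ell(y)),\qquad M(y,\ell,g)=1_{\{\ell=r(y)-1\}}\,g\cdot\hat V(y).
\]
Note that $\phi\circ\pi=g\cdot(v_{\ell+1}-v_\ell)$. Below the top level of the tower, this equals $\psi\circ T-\psi$. On the top level,
$\psi\circ T-\psi=g\cdot(U\chi-\chi-v_\ell)=g\cdot(v_{\ell+1}-\hat V-v_\ell)$.
So in both cases $\phi\circ\pi=M+\psi\circ T-\psi$, and therefore
\begin{equation}\label{eq-sum}
\phi_n\circ\pi=\sum_{j=0}^{n-1}M\circ T^j+\psi\circ T^n-\psi .
\end{equation}
Clearly $M\in L^2(\PP)$. It satisfies~\eqref{eq-mart}, because the substitution $g\mapsto gH(y)^{-1}$ and~\eqref{eq-P} give
\begin{align*}
\bar r\int_\Omega M\,(u\circ T)\,d\PP
&=\int_G g\cdot\int_Y H(y)^{-1}\hat V(y)\,u(Fy,0,g)\,d\mu_Y\,d\nu\\
&=\int_G g\cdot\int_Y (P\hat V)(y)\,u(y,0,g)\,d\mu_Y\,d\nu=0 .
\end{align*}
The matrix
\begin{equation}\label{eq-Sigma}
\Sigma=\int_\Omega MM^\top d\PP=\bar r^{-1}\int_G\int_Y(g\cdot\hat V)(g\cdot\hat V)^\top d\mu_Y\,d\nu
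\end{equation}
commutes with $G$, by invariance of $\nu$.

Suppose for now that $\PP$ is ergodic. Since $\psi\circ T^n$ has the same distribution as $\psi$, we have $n^{-1/2}(\psi\circ T^n-\psi)\to0$ in probability. The CLT follows from~\eqref{eq-sum} and Theorem~\ref{thm-mart}.

If $V^*\in L^2$, then $\Psi=|\chi|+V^*$ lies in $L^2$, so $\Psi\circ F^j=o(j^{1/2})$ a.e.\ by the Borel-Cantelli lemma. Hence
\begin{equation}\label{eq-max}
\max_{0\le k\le n}|\psi(T^k(y,\ell,g))|\le\max_{0\le j\le n}\Psi(F^jy)=o(n^{1/2})\quad\text{a.e.},
\end{equation}
and the WIP follows in the same way. This applies when $r\in L^2$, because $V^*\le|v|_\infty r$.

If $\PP$ is not ergodic, we run the last two paragraphs on an ergodic component $\PP'$. Almost every $\PP'$ projects to $m$, since $m$ is ergodic. Almost every $\PP'$ also inherits square integrability of $M$, the estimate~\eqref{eq-max} when $V^*\in L^2$, and~\eqref{eq-mart}. (For~\eqref{eq-mart}, multiply $u$ by indicators of invariant sets, with $u$ ranging over the indicators of a countable generating algebra.) We obtain the limit laws on $(X\times G,m)$ with covariance $\int MM^\top d\PP'$. By uniqueness of limits this matrix is the same for almost all $\PP'$, so it equals $\Sigma$.
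\end{pfof}

Parts (a) and (b) are obtained in~\cite{GM16} by citing~\cite{Zweimueller07} and~\cite{MN04}. Here are direct proofs; the first is the argument of Eagleson~\cite{Eagleson76} and Zweim\"uller~\cite{Zweimueller07}.

\begin{pfof}{Theorem~\ref{thm-main}(a,b)}
Let $Z_n$ denote $S_n(1)$ in the case of the CLT, and the restriction of $S_n$ to a compact interval in the case of the WIP. Let $Z$ be its limit in distribution under $m$, and write $|\cdot|$ for the Euclidean or supremum norm. Fix a bounded Lipschitz test function $\Theta$.

(a) Since $|Z_n\circ f_h-Z_n|\le2|v|_\infty n^{-1/2}$, for each $u\in L^1(m)$ we have
\[
\int\Theta(Z_n)\,(u\circ f_h-u)\,dm=\int\{\Theta(Z_n)-\Theta(Z_n\circ f_h)\}\,u\circ f_h\,dm\to0 .
\]
By ergodicity, the functions $u\circ f_h-u$ are dense among the mean zero functions in $L^1(m)$. Hence $\int\Theta(Z_n)(\rho-1)\,dm\to0$ for every probability density $\rho$.

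(b) Let $\nu_\epsilon$ be $\nu$ conditioned on $\{|g-g_0|<\epsilon\}$. On this set, equivariance gives $|Z_n(x,g)-Z_n(x,g_0)|\le\epsilon|Z_n(x,g)|$. So the integrals of $\Theta(Z_n)$ with respect to $\mu'\times\delta_{g_0}$ and $\mu'\times\nu_\epsilon$ differ by at most $C_\Theta\int\min\{1,\epsilon|Z_n|\}\,d(\mu'\times\nu_\epsilon)$. By~(a), this bound converges to $C_\Theta\,{\mathbb E}\min\{1,\epsilon|Z|\}$, while $\int\Theta(Z_n)\,d(\mu'\times\nu_\epsilon)\to{\mathbb E}\,\Theta(Z)$. Let $\epsilon\to0$.
\end{pfof}

\section{Limit laws for group extensions of intermittency maps}
\label{sec-PM}

The map~\eqref{eq-LSV} is nonuniformly expanding, with $r$ the first return time to $Y=(\frac12,1]$. If $\gamma<\frac12$, then $r\in L^2$ and Theorem~\ref{thm-main} applies at once. For $\gamma\in[\frac12,1)$ we use the standard estimates~\cite{LSV99,Gouezel04}
\[
\mu_Y(r=n)\ll n^{-1-1/\gamma},\qquad f^jy\ll(n-j)^{-1/\gamma}\quad\text{for } r(y)=n,\ 1\le j<n .
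\]

\begin{pfof}{Theorem~\ref{thm-PM}}
Let $\gamma\ge\frac12$. We may assume that $\gamma-\frac12<\eta<\gamma$. Since $h(0)$ is orthogonal, $(\Fix h(0))^\perp$ is the range of $h(0)-I$. So $v(0)=(h(0)-I)w$ for some $w\in\R^d$. The function $\tilde v=v-(h-I)w$ is $\eta$-H\"older and vanishes at $0$, and telescoping gives
\[
v_\ell=(h_\ell-I)w+\sum_{j=0}^{\ell-1}h_j\,\tilde v\circ f^j .
\]
As in Gou\"ezel's treatment~\cite{Gouezel04} of observables vanishing at $0$, it follows that on $\{r=n\}$,
\[
V^*\ll1+\sum_{j=1}^{n-1}(n-j)^{-\eta/\gamma}\ll n^{1-\eta/\gamma}.
\]
Thus $\int_Y(V^*)^2\,d\mu_Y\ll\sum_nn^{1-(2\eta+1)/\gamma}$, which is finite because $\eta>\gamma-\frac12$. Now apply Theorem~\ref{thm-main}.
\end{pfof}

\begin{rmk}
Subtracting $(h-I)w$ amounts to moving the origin of $\R^d$ to a fixed point of the isometry $z\mapsto h(0)z+v(0)$. This step replaces the resummation of noncommutative products in~\cite[Theorem~4.1]{GM16}.
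\end{rmk}

\appendix

\section{Nondegeneracy of the covariance}
\label{sec-nondeg}

Here we prove Theorem~\ref{thm-main}(c), keeping the notation of Section~\ref{sec-GM} with $\eta\le\beta$. We first prove a Liv\v{s}ic regularity lemma, by the usual comparison of backward orbits (cf.~\cite{BHN05,Gouezel06}).

\begin{lemma}\label{lem-Livsic}
If $V=U\chi-\chi$ with $\chi\in L^2$, then $\chi$ has a H\"older version, for which the equation holds at every point of $Y$.
\end{lemma}

\begin{proof}
For $c\in\alpha_n$ and $0\le k\le n$, write $y_k=F^{n-k}y_c$ and $R_k=r(y_1)+\dots+r(y_k)$. Note that $R_k$ depends only on $c$. For a.e.\ $y$ we have $H(y_k)\chi(y_{k-1})=\chi(y_k)+V(y_k)$ for $1\le k\le n$, and hence $|\chi(y_k)|\le|\chi(y)|+|v|_\infty R_k$. Subtracting the corresponding identity for $y'$ and using Proposition~\ref{prop-basic}(a), we obtain
\[
|\chi(y_{k-1})-\chi(y'_{k-1})|\le|\chi(y_k)-\chi(y'_k)|+C\theta^kR_k^2(1+|\chi(y)|)\,d_X(y,y')^\eta .
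\]
With $K(c)=\sum_{k=1}^n\theta^{k/2}R_k$, it follows that
\[
|\chi(y)-\chi(y')|\le|\chi(y_c)-\chi(y'_c)|+CK(c)^2(1+|\chi(y)|)\,d_X(y,y')^\eta .
\]
Let $J(c)=\iint|\chi(y_c)-\chi(y'_c)|\,d\mu_Y\,d\mu_Y$. By invariance of $\mu_Y$ and~\eqref{eq-dist},
\[
\sum_{c\in\alpha_n}\mu_Y(c)K(c)\le\bar r\sum_{k\ge1}k\theta^{k/2},\qquad
\sum_{c\in\alpha_n}\mu_Y(c)J(c)\le2D\delta_n(\chi)\to0 .
\]
By Markov's inequality, there are $c_n\in\alpha_n$ with $K(c_n)$ bounded and $J(c_n)\to0$. Passing to a subsequence, we find that $|\chi(y)-\chi(y')|\ll(1+|\chi(y)|)d_X(y,y')^\eta$ for a.e.\ $(y,y')$.

Fixing a typical $y$ shows that $\chi\in L^\infty$, so the factor $1+|\chi(y)|$ may be replaced by a constant. Averaging over cylinders then shows that $E_n\chi$ converges uniformly to a H\"older version of $\chi$. The identities $H(y_a)\chi(y)=\chi(y_a)+V(y_a)$ extend to all $y$ by continuity, since every nonempty open subset of $Y$ contains a cylinder and so has positive measure.
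\end{proof}

\begin{pfof}{Theorem~\ref{thm-main}(c)}
If $\Sigma\xi=0$, then by~\eqref{eq-Sigma}, $\hat V$ is orthogonal to the span of $G\xi$. The orthogonal projection onto this span commutes with $G$. Applying it to $v$, we may replace $\R^d$ by the span and assume that $\hat V=0$. It therefore suffices to find a closed subspace of infinite codimension containing
\[
{\cal D}=\{v\in C^\beta: V=U\chi-\chi\text{ for some H\"older }\chi\} ;
\]
here we have used Lemma~\ref{lem-Livsic}. We regard H\"older functions as extended to the completions of their domains.

Fix $a\in\alpha$ and a point $y\in Y$ that is not periodic for $f$. Such a point exists because $\mu_Y$ has no atoms, while periodic points have eventually periodic $\alpha$-itineraries and so form a countable set. For a cylinder $c$, put $z_0=y_c$ and $z_{n+1}=(z_n)_a$. Let $x_0=y,x_1,x_2,\dots$ be the backward $f$-orbit of $y$ through $z_0,z_1,\dots$. Its points are distinct, since $y$ is not periodic.

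By~(2) and~(3), for $0\le j<r(a)$ the sequence $f^jz_n$ converges exponentially fast to a point $o_j$ in the completion of $X$, and $o_j$ does not depend on $c$. Let ${\cal E}\subset C^\beta$ be the closed subspace of functions vanishing at all the $o_j$. Then
\[
L_cv=\sum_{k\ge1}h_k(x_k)^{-1}v(x_k)
\]
defines a bounded linear map $L_c:{\cal E}\to\R^d$. Let ${\cal N}=\bigcap_c\ker L_c$.

Suppose that $V=U\chi-\chi$ with $\chi$ H\"older. Iterating this equation gives
\[
\chi(y)=h_N(x_N)^{-1}\chi(x_N)+\sum_{k=1}^Nh_k(x_k)^{-1}v(x_k)\quad\text{whenever } x_N=z_n .
\]
So if $v\in{\cal E}$ and $\chi(y)=\chi(o_0)=0$, then $v\in{\cal N}$. These are finitely many linear conditions on the pair $(v,\chi)$. Hence ${\cal D}$ is contained in the sum of ${\cal N}$ and a finite-dimensional space, and this sum is closed.

It remains to see that ${\cal N}$ has infinite codimension. Given cylinders $c_1,\dots,c_s$, their backward orbits together with the $o_j$ form a countable closed set. Choose a cylinder $c$ disjoint from this set. The point $y_c$ is isolated in the backward orbit associated with $c$. So for small $\epsilon>0$, the Lipschitz function $v(x)=\max\{0,\epsilon-d_X(x,y_c)\}\,\xi$ lies in ${\cal E}$ and satisfies $L_{c_1}v=\dots=L_{c_s}v=0$ and $|L_cv|=\epsilon|\xi|$. Inductively, we obtain an infinite strictly decreasing chain of subspaces containing ${\cal N}$.
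\end{pfof}

\end{document}
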